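# Positive loops block Floer cylinders: an elementary proof of the vanishing of symplectic cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cant, Hedicke and Kilgore proved that the symplectic cohomology of an atoroidal convex-at-infinity manifold vanishes if a positive loop of contactomorphisms of its ideal boundary extends to a Hamiltonian loop. We prove this directly from the definition, by writing down a continuation equation that has no solutions. The proof uses Stokes' theorem, the length–area inequality and the monotonicity lemma. It uses no product, unit, PSS map or Morse theory. The same argument proves their theorem on wrapped Floer cohomology.

## 1. Introduction

### 1.1. Statements

Let $(W,\omega)$ be a connected, non-compact symplectic manifold that is *convex at infinity*. Thus, outside a compact set, $W$ is the positive half of the symplectization of a closed contact manifold, with Liouville form $\lambda$ and Liouville field $Z$. We call $W$ *atoroidal* if every torus in $W$ has zero symplectic area.

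Our convention is $\omega(\cdot,X_H)=dH$. A Hamiltonian is *admissible* if $X_H$ is $Z$-invariant outside a compact set. Let $\mathcal J$ be the contractible space of $\omega$-tame almost complex structures that are $Z$-invariant outside a compact set. In families, the compact set is independent of the parameters.

An *extensible positive loop* is given by an admissible Hamiltonian $h_t$ whose flow satisfies $\varphi_0=\varphi_1=\mathrm{id}$, and for which $\lambda(X_{h_t})>0$ near infinity. There $\lambda(X_{h_t})$ is homogeneous of degree one and differs from $h_t$ by a locally constant function. Hence $h_t\to+\infty$ at infinity, uniformly in $t$.

Floer cohomology $HF(H)$ is defined for *regular pairs* $(H_t,J_t)$: the Hamiltonian is admissible, its $1$-periodic orbits are non-degenerate (hence finite in number), and $J_t\in\mathcal J$ achieves transversality. We use $\mathbb Z/2$ coefficients and all free homotopy classes of orbits.

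A *monotone homotopy* from $(H,J^+)$ to $(H',J^-)$ is an admissible family $(H_{s,t},J_{s,t})$ on $\mathbb R\times\mathbb R/\mathbb Z$ with $\partial_sH_{s,t}\le0$, equal to the first pair for $s\gg0$ and to the second for $s\ll0$. Its *continuation cylinders* are the solutions of
$$\partial_su+J_{s,t}(u)\bigl(\partial_tu-X_{H_{s,t}}(u)\bigr)=0$$
that are asymptotic to $1$-periodic orbits. The energy $E(u)$ is the integral of $e(u)=\omega(\partial_su,J_{s,t}\partial_su)\ge0$. When the cylinders are cut out transversally, counting them defines the continuation map $HF(H)\to HF(H')$. The colimit under continuation maps is $SH(W)$.

We take this construction for granted, since it is needed to state the theorem; see [MU], [C1] and [CHK, §2.2]. This construction and its Lagrangian version, recalled in §6, are the only Floer theory we use.

**Theorem A.** *Suppose that $W$ is atoroidal and admits an extensible positive loop. Then from every regular pair $(H,J^+)$ there is a monotone homotopy to a regular pair $(H',J^-)$ that has no continuation cylinders. Consequently $SH(W)=0$.*

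**Theorem B.** *Let $L\subset W$ be a properly embedded Lagrangian, tangent to $Z$ near infinity and without compact components. Suppose that every cylinder with boundary on $L$ has zero symplectic area. Suppose also that an admissible Hamiltonian $h_t$, with flow $\varphi_t$, satisfies $\varphi_1(L)=L$, and that $\lambda(X_{h_t})>0$ along $\varphi_t(L)$ near infinity. Then $HW(L)=0$.*

The two vanishing statements are Theorems 1.1 and 1.2 of Cant, Hedicke and Kilgore [CHK]. The absence of compact components is implicit there, and is necessary.

### 1.2. Earlier work, and what is new

Ritter [R2, R3] showed that an extensible positive loop with Reeb-invariant contact Hamiltonian makes the contractible part of $SH(W)$ a localization of quantum cohomology. Merry and Uljarević [MU] removed the invariance assumption; see also [U]. Contractible positive loops on boundaries of Liouville domains were treated by Albers and Merry [AM] and by Chantraine, Colin and Dimitroglou Rizell [CCD].

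The simplest proof of the full theorem that I know is the one in [CHK], which Cant [C2] later discussed in terms of eternal classes. It has four steps.

1. Naturality isomorphisms and a cofinality argument show that every map $HF(H)\to SH(W)$ is onto.
2. The pair-of-pants product makes the contractible part of $SH(W)$ a unital ring [R1].
3. The PSS map is a ring isomorphism from $H^*(W)$ to Floer cohomology at small positive slope.
4. The continuation map from small negative to small positive slope factors through Morse cohomology, and so its image consists of nilpotent classes.

It follows that the unit is nilpotent. Steps 2–4 rest on further moduli spaces, each with its own transversality, compactness and gluing theory.

The proof below needs none of the four steps. It counts no curves, and so needs no transversality, compactness or gluing theorem beyond those in the definition of $SH(W)$. Its two analytic estimates are classical and are proved in §2. The first assertion of Theorem A also appears to be new. It shows that the vanishing holds for any coefficient ring or local system for which the theory is defined.

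### 1.3. The idea

Insert one turn of the loop into Floer's equation over a small square. Any circle around the square whose image is short must then be mapped into a fixed compact set $K$ (§3). Conjugating the loop by $g$ replaces $K$ by $g(K)$. Since $W$ is connected and non-compact, finitely many sets $g_j(K)$ have empty intersection.

Now insert these conjugate loops over tiny squares close to one another. Between the squares a solution is holomorphic and nearly closes up to a sphere, so it is nearly constant. Its value would have to lie near every $g_j(K)$, which is impossible (§4).

The idea of composing conjugates of a loop comes from Eliashberg and Polterovich [EP]. The equation in §3 describes sections of Seidel's fibration [Se]. The empty intersection is a geometric substitute for the nilpotence used in [R2, CHK].

## 2. Two classical estimates

Fix an $\omega$-compatible $J\in\mathcal J$ and measure lengths with the metric $\omega(\cdot,J\cdot)$. Near infinity the Liouville flow expands this metric and $\omega$ by the same constant factor. So the metric is complete, and the following two facts, clear on a compact set, hold uniformly on $W$.

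First, there is $\rho_0>0$, smaller than the injectivity radius, such that each ball of radius $\rho_0$ lies in a Darboux ball with a uniformly bi-Lipschitz chart. By the isoperimetric inequality, a loop of length $\ell$ in such a Darboux ball bounds a disc there whose symplectic area is at most $C\ell^2$ in absolute value. We call this its *small disc*.

Second, if $I$ ranges over a compact family in $\mathcal J$, then $|\xi|^2+|I\xi|^2\le\kappa\,\omega(\xi,I\xi)$ for some constant $\kappa$. A map $w$ that is holomorphic for a domain-dependent structure taken from this family therefore satisfies
$$|dw|^2\le\kappa\,\omega(\partial_sw,\partial_tw).\tag{1}$$
We write $z=s+it$.

**Lemma 1.** *Suppose that $w$ satisfies (1) and $\int w^*\omega\le E$. The following hold with a constant $C$ that depends only on $W$, $J$ and $\kappa$.*

*(a) If the domain is an annulus $a\le|z-z_0|\le b$, then some concentric circle in it has image of length at most $C\sqrt{E/\log(b/a)}$.*

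*(b) If the domain is compact, connected and bounded by $m$ circles whose images have total length $\ell$, then for every $0<\rho\le\rho_0$ the image of $w$ has diameter at most $C(m\rho+\ell+E/\rho)$.*

*Proof.* (a) Let $\ell(r)$ be the length of the image of the circle of radius $r$. By Cauchy–Schwarz,
$$\int_a^b\ell(r)^2\,\frac{dr}r\le2\pi\int|dw|^2\le2\pi\kappa E.$$

(b) We first recall the monotonicity lemma (compare [Si]). Let $p$ be a point of the image such that $B(p,\rho)$ misses the image of the boundary. For $0<r\le\rho$, let $A(r)$ be the integral of $w^*\omega$ over $w^{-1}B(p,r)$. It is positive, because $w$ is non-constant and its domain is connected.

For almost every $r$, the set $w^{-1}\partial B(p,r)$ is a union of smooth loops. Let $b(r)$ be the total length of their images. Stokes' theorem in a Darboux ball gives $A(r)\le Cb(r)^2$. The coarea formula and (1) give $A'(r)\ge b(r)/\kappa$. Hence $(\sqrt A)'$ is bounded below by a positive constant almost everywhere, and $A(\rho)\ge c\rho^2$ with $c>0$.

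Now choose a maximal set of points $p_1,\dots,p_\nu$ in the image with mutual distances at least $3\rho$. The balls $B(p_i,\rho)$ are at least $\rho$ apart, so at most $m+\ell/\rho$ of them meet the image of the boundary. By monotonicity there are at most $E/(c\rho^2)$ others. The balls $B(p_i,3\rho)$ cover the image, which is connected, so its diameter is at most $6\rho\nu$. ∎

## 3. One loop

In §§3–5 we assume the hypotheses of Theorem A. Every sphere in $W$ then has zero area, because there is a map $T^2\to S^2$ of degree one.

After adding a constant to $h$ and reparametrizing time, we may assume that $h_t$ is defined for all $t\in\mathbb R$ and that:

- $h_t\ge0$;
- $h_t=0$ and $\varphi_t=\mathrm{id}$ for $t$ outside a compact subset of $(0,1)$;
- $h_t\to+\infty$ at infinity, uniformly for $t\in[\frac13,\frac23]$.

Choose a smooth non-increasing function $\beta(s)$, equal to $1$ for $s\le0$ and to $0$ for $s\ge1$. Choose a smooth family $J_{s,t}\in\mathcal J$ that equals $(\varphi_t)_*J$ for $s\le0$, and equals $J$ if $s\ge1$ or $t\notin(0,1)$. On subsets of $\mathbb C$ consider the equation
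$$\partial_su+J_{s,t}(u)\bigl(\partial_tu-\beta(s)X_{h_t}(u)\bigr)=0.\tag{2}$$

Outside the square $Q=[0,1]^2$, define the *untwisting* of any smooth map $u$ by
$$w(s,t)=\begin{cases}\varphi_t^{-1}(u(s,t)),&s\le0,\\ u(s,t),&s>0.\end{cases}\tag{3}$$
This is a smooth map. If $u$ solves (2), then $w$ is $J$-holomorphic.

For any smooth $u$, put
$$\Omega_u=u^*\omega-d\bigl(\beta h_t(u)\,dt\bigr)=\Bigl[\omega\bigl(\partial_su,\partial_tu-\beta X_{h_t}\bigr)+|\beta'|\,h_t(u)\Bigr]ds\wedge dt.\tag{4}$$
Outside $Q$ we have $\Omega_u=w^*\omega$. If $u$ solves (2), the bracket equals $e(u)+|\beta'|h_t(u)$, a sum of two non-negative terms.

**Lemma 2.** *There is a compact set $K\subset W$ with the following property. If $u$ solves (2) on a disc $D=\{|z|\le r\}$ with $r\ge4$, and the loop $w|_{\partial D}$ has length at most $\rho_0$, then $w(\partial D)\subset K$.*

*Proof.* All bounds below are independent of $u$ and $r$.

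*Step 1: an energy bound.* Fix a base point $p_0\in W$. Extend $w$ over a larger disc $D'$ by contracting the loop $w|_{\partial D}$ across its small disc, and then moving the resulting point along a path to $p_0$. Extend $u$ by (3). This changes $\int\Omega_u$ by at most $C\rho_0^2$.

Up to parametrization, $u|_{\partial D'}$ is now the orbit $\varphi_t(p_0)$ run backwards. By Stokes' theorem,
$$\int_{D'}\Omega_u=\int_{D'}u^*\omega+\int_0^1h_t(\varphi_t(p_0))\,dt.$$
The right side does not depend on $u$ or $r$, because spheres have zero area. Hence there is a constant $C_0$ such that
$$\int_D\bigl(e(u)+|\beta'|\,h_t(u)\bigr)\,ds\,dt\le C_0.\tag{5}$$

*Step 2: a segment with bounded image.* By (5), there is $t_0\in[\frac13,\frac23]$ such that the integral of $e(u)+|\beta'|h_{t_0}(u)$ along the segment $[0,3]\times\{t_0\}$ is at most $3C_0$. The first term bounds the length of the image of this segment, by Cauchy–Schwarz. Since $\int|\beta'|\,ds=1$, the second term shows that the image meets $\{h_{t_0}\le3C_0\}$. So the image lies in a fixed bounded set.

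*Step 3: from the segment to $\partial D$.* By (5) and Lemma 1(a), some circle $|z|=r_1\in[2,3]$ has $w$-image of bounded length. This circle crosses the segment at a point with $s>1$, where $w=u$. So its image also lies in a fixed bounded set. Finally, Lemma 1(b) with $\rho=\rho_0$ bounds the diameter of the $w$-image of the annulus $r_1\le|z|\le r$. ∎

## 4. Several loops

Compactly supported Hamiltonian diffeomorphisms act transitively on $W$, and $K\ne W$. So each point of $K$ lies outside $g(K)$ for some such diffeomorphism $g$. By compactness there are finitely many of them, $g_1=\mathrm{id},g_2,\dots,g_N$, with
$$g_1(K)\cap\dots\cap g_N(K)=\varnothing.\tag{6}$$
By compactness again, there is $\delta>0$ such that no set of diameter less than $\delta$ meets every $g_j(K)$.

Choose a smooth path $I_\tau\in\mathcal J$, constant for large $|\tau|$, with $I_\tau=(g_j)_*J$ for $|\tau-3j|\le1$. For $R>3N+2$, put $z_j=3jR\,i$. Define an equation $(2_R)$ on $\mathbb C$ as follows.

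- On the band $|t-3jR|\le R$, it says that $z\mapsto g_j^{-1}u(z_j+z)$ solves (2).
- Outside these $N$ bands, it says that $\partial_su+I_{t/R}(u)\partial_tu=0$.

The two prescriptions agree near the edges of the bands. The resulting equation has the form (2), with the same $\beta$ and with Hamiltonian
$$k_t=\sum_{j=1}^N h_{t-3jR}\circ g_j^{-1}\ge0.$$
Its flow $\Phi_t$ runs through the loops $g_j\varphi_tg_j^{-1}$ in turn. Only the pauses between them depend on $R$.

**Proposition 3.** *Fix $E>0$. For all large $R$, equation $(2_R)$ has no solution of energy at most $E$ on the disc $|z|\le R^2$.*

*Proof.* Let $u$ be such a solution. Outside the squares $z_j+Q$, define $w$ by (3) with $\Phi_t$ in place of $\varphi_t$. Then $w$ is $I_{t/R}$-holomorphic and has energy at most $E$. It satisfies (1) with $\kappa$ independent of $R$.

By Lemma 1(a), we can choose

- for $1\le j\le N$, a circle $S_j$ about $z_j$ with radius in $[4,R]$;
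- a circle $S_0$ about $0$ with radius in $[(3N+2)R,\,R^2]$,

so that all their $w$-images have length $O(1/\sqrt{\log R})$. The circles $S_1,\dots,S_N$ bound disjoint discs inside $S_0$. Let $P$ be the region inside $S_0$ and outside these discs.

Capping the $N+1$ boundary loops of $w|_P$ by their small discs gives a sphere, whose area is zero. Therefore
$$\int_Pw^*\omega=O(1/\log R).$$
Lemma 1(b) with $\rho=1/\sqrt{\log R}$ now shows that $\operatorname{diam}w(P)<\delta$ for large $R$.

On the other hand, $g_j^{-1}u(z_j+\cdot)$ solves (2), and its untwisting is $g_j^{-1}w(z_j+\cdot)$. The maps $g_j^{-1}$ are Lipschitz and independent of $R$. So for large $R$, Lemma 2 applies to the disc bounded by $S_j$ and gives $w(S_j)\subset g_j(K)$. Thus $w(P)$ meets every $g_j(K)$, contradicting the choice of $\delta$. ∎

## 5. Proof of Theorem A

Floer's equation and its energy are invariant under rescaling the domain. Use $z\mapsto i/2+z/(4R^2)$ to move the disc $|z|\le R^2$ onto the disc $\Delta$ of radius $\frac14$ about $i/2$. Denote the rescaled data of $(2_R)$ by $\beta^R$, $k^R_t$ and $J^R_{s,t}$. The Hamiltonian $k^R_t$ is supported in $\frac12<t<\frac34$. Its flow $\Phi^R_t$ is a loop which, up to parametrization, does not depend on $R$.

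Let $\psi_t$ be the flow of $H$, and put
$$H_{s,t}=H_t+\beta^R(s)\,k^R_t\circ\psi_t^{-1},\qquad 0\le t\le1.$$
This family is admissible, satisfies $\partial_sH_{s,t}\le0$, and equals $H$ for $s\ge1$. For $s\le0$ it equals a Hamiltonian $H'$ with flow $\psi_t\Phi^R_t$. The time-one map of $H'$ is $\psi_1$, so $H'$ is non-degenerate.

Choose $J^-$ so that $(H',J^-)$ is regular. Complete the homotopy with any family in $\mathcal J$ that equals $J^\pm$ for $\pm s\ge1$ and equals $(\psi_t)_*J^R_{s,t}$ on $\Delta$.

Suppose that $u$ is a continuation cylinder, and set $v(s,t)=\psi_t^{-1}u(s,t)$ on $\mathbb R\times[0,1]$. Then $v$ solves Floer's equation with Hamiltonian $\beta^Rk^R$ and has the same energy as $u$. On $\Delta$ it solves the rescaled equation $(2_R)$. To contradict Proposition 3, it suffices to bound $E(v)$ independently of $R$.

We have
$$\psi_1v(s,1)=v(s,0),\qquad v(-\infty,t)=\Phi^R_t(p),\qquad v(+\infty,t)=q,$$
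where $p$ and $q$ belong to the finite set of fixed points of $\psi_1$. Integrating (4), with $\beta^R$ and $k^R$ in place of $\beta$ and $h$, gives
$$E(v)\le\int v^*\omega+\int_0^1k^R_t(\Phi^R_t(p))\,dt.\tag{7}$$
The last integral is unchanged by reparametrizing the loop, so it depends only on $p$.

The first integral depends only on $(p,q)$. Indeed, take two such strips with the same $(p,q)$, possibly for different values of $R$. Join their right ends, and join their left ends by a reparametrization homotopy, which has zero area. This gives a map $f:S^1\times[0,1]\to W$ whose area is the difference of the two areas. The map $F(\theta,t)=\psi_tf(\theta,t)$ is a torus, and
$$F^*\omega-f^*\omega=\partial_\theta\bigl(H_t(F)\bigr)\,d\theta\wedge dt.$$
Hence $\int f^*\omega=\int F^*\omega=0$.

So (7) is a bound independent of $R$, and for large $R$ there are no continuation cylinders. An empty moduli space is cut out transversally, so the continuation map $HF(H)\to HF(H')$ is zero. Every structure map $HF(H)\to SH(W)$ is therefore zero. Their images generate the colimit, so $SH(W)=0$. ∎

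**Remark on conventions.** In [CHK, §2.2.4] the continuation equation is written with $\partial_su-\chi(t)Y_{s,t}$ in place of $\partial_su$. Here $\chi$ is a cut-off function and $Y_{s,t}$ generates the $s$-variation of the flow of $H_{s,t}$. The two equations define the same map, by the usual independence of auxiliary choices. Replacing $\chi$ by $\theta\chi$, for $0\le\theta\le1$, interpolates between them. The curvature term in the energy identity is affine in $\theta$, so the a priori energy bound persists.

## 6. Proof of Theorem B

We recall the definition from [CHK, §3.2], with the strip turned through a right angle. Let $\psi_\tau$ be an admissible Hamiltonian isotopy with $\psi_1(L)$ transverse to $L$. Its Floer complex is generated by the finite set $\psi_1(L)\cap L$. Consider a family of isotopies $\psi_{t,\tau}$, independent of $t$ for $t\ll0$ and for $t\gg0$, such that $t\mapsto\psi_{t,1}(L)$ is non-negative at infinity. Its continuation map counts strips
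$$u:[0,1]\times\mathbb R\to W,\qquad u(0,t)\in\psi_{t,1}(L),\qquad u(1,t)\in L,$$
that are holomorphic for a domain-dependent structure in $\mathcal J$. The input is at $t=-\infty$. The colimit is $HW(L)$.

We repeat §§2–5 in the half-plane $s\ge0$. Discs, circles and annuli are replaced by their right halves, and no untwisting is needed. Discs with boundary on $L$ have zero area, since a disc is the degree-one image of a cylinder with one boundary circle collapsed to a boundary point.

Put $L_t=\varphi_t(L)$. Normalize as in §3, so that $h_t=0$ and $L_t=L$ outside a compact subset of $(0,1)$, $h_t\ge0$ on $L_t$, and $h_t|_{L_t}\to+\infty$ uniformly for $t\in[\frac13,\frac23]$.

**The estimates.** Choose the Darboux balls of §2 so that each one either misses $L$ or meets it in the standard $\mathbb R^n$. The primitive $-y\,dx$ vanishes on $\mathbb R^n$. Its integral over an arc of length $\ell$ with ends on $\mathbb R^n$ is $O(\ell^2)$. So a short arc with ends on $L$ bounds, together with a path in $L$, a *small half-disc* of area $O(\ell^2)$.

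Lemma 1 then holds for maps that send the boundary on $\{s=0\}$ into $L$, with $m$ and $\ell$ referring only to the semicircles. The proof is the same, except that the level sets in (b) may now contain arcs with ends on $L$.

**An invariant.** Suppose that a smooth map $u$ satisfies $u(0,t)\in M_t$, where the Lagrangian $M_t$ is moved by a Hamiltonian $f_t$. Put
$$T(u)=\int u^*\omega+\int f_t(u(0,t))\,dt.$$
This number is unchanged by deformations that respect the condition $u(0,t)\in M_t$ and fix the rest of the boundary. Indeed, its first variation in a direction $\xi$ is $-\int\omega(\xi,\partial_tu-X_{f_t})\,dt$, and both vectors are tangent to $M_t$.

**One loop.** Let $u$ be $J$-holomorphic on a half-disc of radius $r\ge4$, with $u(0,t)\in L_t$. Suppose that the image of the semicircle has length at most $\rho_0$. We claim that the ends of this image lie in a fixed compact set $K\subset L$.

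Cap the semicircle by its small half-disc. This changes $T(u)$ by at most $C\rho_0^2$. Fix a base point in each of the finitely many components of $L$. The path $\varphi_t^{-1}u(0,t)$, for $0\le t\le1$, can be contracted in $L$ to one of these base points $p_0$. So we may deform the capped disc until $u(0,t)=\varphi_t(p_0)$ for $0\le t\le1$. Two such discs with the same $p_0$ glue along this arc to a disc with boundary on $L$, so they have the same value of $T$.

For the original map we conclude that
$$E(u)+\int_0^1h_t(u(0,t))\,dt=T(u)\le C_0.$$
Hence some $t_0\in[\frac13,\frac23]$ satisfies
$$h_{t_0}(u(0,t_0))+\int_0^3|\partial_su(s,t_0)|^2\,ds\le3C_0.$$
The image of the segment $[0,3]\times\{t_0\}$ therefore lies in a fixed bounded set. Step 3 of Lemma 2 proves the claim.

**Several loops.** Compactly supported Hamiltonian diffeomorphisms that preserve $L$ act transitively on each component of $L$: cut off cotangent lifts of vector fields in a Weinstein neighbourhood. No component is contained in $K$. So we can achieve (6) with every $g_j$ preserving $L$.

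Define $I_\tau$, $k_t$ and $\Phi_t$ as in §4. Then $\Phi_t(L)$ equals $g_j(L_{t-3jR})$ on the $j$-th band and equals $L$ elsewhere, and $k_t\ge0$ on $\Phi_t(L)$.

Fix $E$. For large $R$, there is no $I_{t/R}$-holomorphic map of energy at most $E$ on the half-disc of radius $R^2$ with $u(0,t)\in\Phi_t(L)$. To see this, choose short semicircles $S_0,\dots,S_N$ as in Proposition 3, and let $P$ be the region between them. Capping them by small half-discs turns $u|_P$ into a disc with boundary on $L$. So $u|_P$ has energy $O(1/\log R)$, and $\operatorname{diam}u(P)<\delta$ by Lemma 1(b). But the claim above shows that $u(P)$ meets every $g_j(K)$, a contradiction.

**Conclusion.** Rescale the half-disc to radius $\frac14$, and write $k^R_t$ and $\Phi^R_t$ for the rescaled Hamiltonian and flow. Given $\psi_\tau$, use the family $\psi_{t,\tau}=\psi_\tau\Phi^R_{t\tau}$ for $0\le t\le1$. The boundary condition is
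$$u(0,t)\in M_t=\psi_1\Phi^R_t(L).$$
This is a loop based at $\psi_1(L)$ that is non-negative at infinity. On the half-disc, choose the almost complex structure to be the push-forward by $\psi_1$ of the rescaled $I_{t/R}$. There $\psi_1^{-1}u$ solves the problem just considered, so it remains to bound $E(u)$ independently of $R$.

The Hamiltonian $f_t=k^R_t\circ\psi_1^{-1}$ is non-negative on $M_t$, so $E(u)\le T(u)$. We show that, for smooth strips, $T(u)$ depends only on the two asymptotic points. Changing $R$ only reparametrizes $t$, which does not affect $T$, so we may fix $R$.

Let $u$ and $u'$ have the same ends. Deform both so that, for $t\le1$, their boundary paths on $\{s=0\}$ follow the trajectory of $f_t$ starting at the common input point. Glue the strips along this half-line and at the output. The result is a cylinder of area $T(u)-T(u')$, with one boundary circle on $L$ and the other on $\psi_1(L)$. Sweeping the second circle back to $L$ by the Hamiltonian isotopy $\psi_\tau$ adds no area. By the hypothesis on cylinders, $T(u)=T(u')$.

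There are finitely many pairs of asymptotic points, so $E(u)$ is bounded independently of $R$. For large $R$ there are therefore no continuation strips. Every Floer group maps to zero in the colimit, and $HW(L)=0$. ∎
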